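\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}

\begin{document}
\title{Ranking with Submodular Valuations, One Function at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit ranking with submodular valuations, in which a ground set
must be ordered so that a given family of monotone submodular
functions reaches a unit threshold as early as possible on weighted
average. Azar and Gamzu proved that their adaptive residual updates
algorithm is a $4(\ln(1/\epsilon)+2)$-approximation, where $\epsilon$
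is the least positive marginal value.

Our main contribution is a short proof of this theorem, with the same
constant. The proof establishes two elementary inequalities about a
single function and sums them over the functions. It needs no
histograms, doubling phases or integrals. Separately, we construct
instances on which the algorithm loses a factor of
$(4-o(1))\ln(1/\epsilon)$, so the leading constant is exact.
\end{abstract}

\section{Introduction} \label{sec:Intro}

Consider a set function $f: 2^{[m]} \to \bbR_+$ on
$[m] = \{1,\ldots,m\}$ with $f(\emptyset) = 0$, and write
$f_S(j) = f(S \cup \{j\}) - f(S)$ for the \emph{marginal value} of
element $j$ at the set $S$. We call $f$ \emph{monotone} if its marginal
values are non-negative, and \emph{submodular} if $f_S(j) \geq f_T(j)$
whenever $S \subseteq T$ and $j \notin T$. Adding the elements of a set
$O$ to $S$ one by one shows that a function with both properties
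satisfies
\begin{equation} \label{eq:Submodular}
\sum_{j \in O} f_S(j) \;\geq\; f(S \cup O) - f(S) \;\geq\; f(O) - f(S) \ .
\end{equation}

In \emph{ranking with submodular valuations}, introduced by Azar and
Gamzu~\cite{AzarG11}, we are given value oracles for $n$ such functions
$f^1,\ldots,f^n$, each with $f^i([m]) \geq 1$, together with weights
$w_1,\ldots,w_n \geq 0$. Under a linear ordering $\pi$ of $[m]$, the
\emph{cover time} $c_i$ of $f^i$ is the least $t$ for which
$f^i(\{\pi(1),\ldots,\pi(t)\}) \geq 1$. The task is to find an ordering
of minimum cost $\sum_i w_i c_i$. We let $\epsilon$ be the least
positive value of $f^i_S(j)$ over all $i$, $S$ and $j$, and take
$\epsilon = 1$ if that value exceeds $1$.

\subsection{Our results}

We give a short, self-contained proof of the main theorem
of~\cite{AzarG11}: the adaptive residual updates algorithm has
approximation ratio at most $4\gamma$, where
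$\gamma = \ln(1/\epsilon)+2$. The weights are arbitrary, the functions
may overshoot their thresholds, and the constant is the one obtained in
the original proof.

The difficulty in this theorem is that different functions prefer
different orderings. Earlier proofs handle it by aggregating first.
They follow the total uncovered weight over time, both for the
algorithm and for the optimum, and then need a device for comparing the
areas under the two curves. We show that this stage can be dropped. Our
two lemmas each concern one function, do not mention the weights, and
hold for any two orderings. The functions meet only in the last line of
the proof, which sums the lemmas and applies the selection rule once.

We also show that the worst-case ratio of the algorithm is at least
$(4-o(1))\ln(1/\epsilon)$ along a sequence of instances with
$\epsilon \to 0$. We are not aware of an earlier proof of this fact. It
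is not used in the proof of the main theorem.

\subsection{Applications}

\noindent {\bf Search and broadcast.} The motivating examples
of~\cite{AzarG11} are search results read by several types of users,
and data segments transmitted to several clients. In both, a cover time
measures how long one party waits until it has enough information.

\smallskip \noindent {\bf Stochastic querying.} The algorithm also
serves as a subroutine for designing non-adaptive query
strategies~\cite{BrodyDHL26,DiwanHKS26}. There, its choices are made
only approximately, by sampling. Section~\ref{sec:Remarks} notes that
our proof tolerates approximate choices.

\subsection{Previous work on the analysis}

Azar and Gamzu~\cite{AzarG11} extend the histogram method of Feige,
Lov\'asz and Tetali~\cite{FeigeLT04}. They shrink a histogram that
represents the algorithm and fit it inside one that represents the
optimum, passing through a truncated instance for every step. Im,
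Nagarajan and van der Zwaan~\cite{ImNZ16} gave a shorter analysis, with
ratio $56(1+\ln(1/\epsilon))$ for functions with values in $[0,1]$.
They cut time into doubling phases, prove a recurrence between the
numbers of uncovered functions in consecutive phases, and sum it.

The closest work is that of Al-Thani, Cui and
Nagarajan~\cite{AlThaniCN22}, who replace the phases by continuous time
and recover the leading constant $4$. Their results also cover
stochastic elements and higher moments, which we do not treat. Even
when specialized to our setting, their argument has four stages. It
expresses both costs as integrals of non-completion curves. It bounds
the total greedy score of every suffix of time from above, using the
curve of the algorithm. It bounds the same quantity from below, using
the curve of the optimum. Finally, it evaluates a double integral over
all suffixes.

Our proof is indebted to all three papers. The logarithmic bound on a
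sum of potential values, which we reprove inside
Lemma~\ref{lemma:Selected}, is due to~\cite{AzarG11}. Testing the
greedy choice against a prefix of a slowed-down optimal ordering, and
absorbing a fraction of the algorithm's own cost, come
from~\cite{ImNZ16}. Doing so at every time comes
from~\cite{AlThaniCN22}, and the multiplier $t$ that we attach to step
$t$ is the counterpart of their outer integral, since step $t$ lies in
$t$ suffixes. What we add is the accounting per function.
Lemma~\ref{lemma:Overdue} compares the two cover times of the same
function directly, by counting the steps in which it is overdue. This
removes the curves, the suffix bounds and their integration.

\subsection{Other related work}

With a single function the problem is submodular set cover, for which
the greedy algorithm was analyzed by Wolsey~\cite{Wolsey82}. With
$\{0,1\}$-valued functions it is min-sum set cover, for which the
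greedy algorithm is a $4$-approximation~\cite{BarNoyBHST98,FeigeLT04}
and every smaller constant is NP-hard to achieve~\cite{FeigeLT04}. Azar
and Gamzu complement their main theorem with
$\Omega(\ln(1/\epsilon))$-hardness, by a direct encoding of set cover
that we do not revisit. Adaptive and routing versions of the problem
are studied in~\cite{ImNZ16,NavidiKN20}.

\section{A Function-by-Function Analysis} \label{sec:Main}

This section recalls the algorithm of~\cite{AzarG11} and proves its
guarantee. No outside result is used.

\subsection{The algorithm}

Let $S_t = \{\pi(1),\ldots,\pi(t)\}$ denote the first $t$ selected
elements, with $S_0 = \emptyset$. At step $t$, the \emph{potential
value} of an element $j \in [m]$ for $f^i$ is the fraction of the
remaining requirement of $f^i$ that $j$ would supply:
\begin{equation} \label{eq:Potential}
P^t_{ij} =
\begin{cases}
\min\left\{1, \dfrac{f^i_{S_{t-1}}(j)}{1 - f^i(S_{t-1})}\right\}
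  & \text{if } f^i(S_{t-1}) < 1, \\[2ex]
0 & \text{otherwise.}
\end{cases}
\end{equation}
The \emph{score} of $j$ is $\sum_i w_i P^t_{ij}$, and the algorithm
appends a new element of highest score. Elements that were already
selected have score $0$, so $\pi(t)$ has the highest score in all of
$[m]$.

\begin{algorithm}
\caption{Adaptive Residual Updates (Azar and Gamzu)}
\begin{algorithmic}[1]
\Require Functions $f^1,\ldots,f^n$ and weights $w_1,\ldots,w_n$
\Ensure An ordering $\pi$ of $[m]$
\State $S_0 \gets \emptyset$
\For{$t = 1,\ldots,m$}
  \State $\pi(t) \gets$ any $j \notin S_{t-1}$ maximizing
         $\sum_i w_i P^t_{ij}$, with $P^t_{ij}$ as
         in~\eqref{eq:Potential}
  \State $S_t \gets S_{t-1} \cup \{\pi(t)\}$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We run the optimal ordering $2\gamma$ times slower than the algorithm,
and regard a function as overdue once the slow run has covered it while
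the algorithm has not. The slow run costs $2\gamma$ times the optimum,
and we show that overdue time accounts for at most half of the cost of
the algorithm.

\begin{theorem}[Azar and Gamzu] \label{thm:Approx}
The cost $\alg$ of the adaptive residual updates ordering and the
optimal cost $\opt$ satisfy $\alg \leq 4\gamma \cdot \opt$, where
$\gamma = \ln(1/\epsilon)+2$.
\end{theorem}

\begin{proof}
Fix an optimal ordering. We use the following notation.
\begin{itemize}
\item Let $c_i$ and $c^*_i$ be the cover times of $f^i$ under $\pi$ and
under the optimal ordering.
\item Let $O_t$ consist of the first $\lfloor t/(2\gamma) \rfloor$
elements of the optimal ordering.
\end{itemize}

\begin{lemma} \label{lemma:Selected}
For every $i$, we have
$\sum_{t=1}^m t \, P^t_{i\pi(t)} \leq \gamma c_i$.
\end{lemma}
\begin{proof}
Write $p_t = P^t_{i\pi(t)}$. As $p_t = 0$ for $t > c_i$, it suffices to
show that $\sum_t p_t \leq \gamma$. Let $s$ be the last step before
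$c_i$ with $p_s > 0$; if there is none, the sum is at most $1$. Step
$s$ raises $f^i$ by at least $\epsilon$ without covering it, and each
step $t < s$ multiplies the remaining requirement by $1-p_t$. Hence
$$
\epsilon \;\leq\; 1 - f^i(S_{s-1}) \;=\; \prod_{t<s} (1-p_t)
\;\leq\; \exp\Big(-\sum_{t<s} p_t\Big) \ ,
$$
that is, $\sum_{t<s} p_t \leq \ln(1/\epsilon)$. The only other non-zero
terms are $p_s$ and $p_{c_i}$, each at most $1$.
\end{proof}

\begin{lemma} \label{lemma:Overdue}
For every $i$, we have
$\sum_{t=1}^m \sum_{j \in O_t} P^t_{ij} \geq c_i - 2\gamma c^*_i$.
\end{lemma}
\begin{proof}
At least $c_i - 2\gamma c^*_i$ steps $t$ satisfy
$2\gamma c^*_i \leq t \leq c_i$. At each of them
$f^i(S_{t-1}) < 1 \leq f^i(O_t)$, so by~\eqref{eq:Submodular} the
non-negative ratios $f^i_{S_{t-1}}(j)/(1-f^i(S_{t-1}))$, $j \in O_t$,
sum to at least $1$. This remains true when each ratio is capped at
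$1$. Thus each of these steps contributes at least $1$, and no step
contributes a negative amount.
\end{proof}

Multiply both lemmas by $w_i$ and sum over $i$. Since
$|O_t| \leq t/(2\gamma)$ and no element outscores $\pi(t)$ at step $t$,
$$
\alg - 2\gamma \cdot \opt
\;\leq\; \sum_{t=1}^m \sum_{j \in O_t} \sum_{i=1}^n w_i P^t_{ij}
\;\leq\; \sum_{t=1}^m \frac{t}{2\gamma} \sum_{i=1}^n w_i P^t_{i\pi(t)}
\;\leq\; \frac{\alg}{2} \ .
$$
Therefore $\alg \leq 4\gamma \cdot \opt$.
\end{proof}

\section{A Tightness Result} \label{sec:Tight}

This section shows that no analysis of the algorithm can improve the
leading constant in Theorem~\ref{thm:Approx}. Greedy algorithms are
known to lose a factor of $4$ on min-sum
objectives~\cite{BarNoyHK99,FeigeLT04}, and a logarithmic factor on set
cover~\cite{Johnson74}. Our instance makes the two losses multiply. Its
weights produce the first, and the standard set cover example with
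geometrically shrinking sets produces the second.

\begin{theorem} \label{thm:Tight}
There is a sequence of instances with $\epsilon \to 0$ on which
$\alg \geq (4-o(1)) \ln(1/\epsilon) \cdot \opt$, however ties are
broken.
\end{theorem}

\begin{proof}
Let $K \geq 2$ be an integer, put $L = K^2+K$, and define the widths
$$
u_s = \frac{1}{K}\Big(1-\frac{1}{K}\Big)^{\min\{s-1,\,K^2\}} \ ,
\qquad s \in [L] \ .
$$
They are non-increasing, sum to $1$, and satisfy $u_1 = 1/K$ and
$u_s \geq (u_s + \cdots + u_L)/K$. The ground set consists of disjoint
blocks $X_1,\ldots,X_K$ of size $L$ and $Y_1,\ldots,Y_K$ of size $K$.

For each $a \in [K]$ there is a group of $a+2$ functions $f^{a,h}$,
$h \in [a+2]$, each of weight $v_a = 1/(a(a+1)(a+2))$. The group has
total weight $g_a = 1/(a(a+1))$, and $2v_a = g_a - g_{a+1}$. To define
$f^{a,h}$, partition the unit square into vertical strips of widths
$u_1,\ldots,u_L$, one for each element of $X_a$. Partition it also into
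horizontal strips of height $1/K$, one for each element of
$Y_{\lceil h/2 \rceil}$. Let $f^{a,h}(S)$ be the area of the union of
the strips whose elements lie in $S$. This is a coverage function,
hence monotone and submodular, and it is covered exactly when $S$
contains $X_a$ or $Y_{\lceil h/2 \rceil}$. The least positive marginal
value is the area of the smallest cell, $\epsilon = u_L/K$, so
$\ln(1/\epsilon) = K + O(\ln K)$.

We claim that the algorithm first selects $X_1,\ldots,X_K$ in this
order, each block by non-increasing width. Suppose it has done so up to
some step, and let $X_a$ be the first unfinished block. A widest
remaining element of $X_a$ has score at least $g_a/K$, and narrower
elements of $X_a$ score strictly less than it does. An element of $X_b$
with $b > a$ has score at most $g_b/K < g_a/K$. An element of a
$Y$-block has potential value $1/K$ for at most two functions in each
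group $b \geq a$, and $0$ for all other functions. Its score is
therefore at most
$$
\frac{1}{K} \sum_{b=a}^{K} 2v_b
= \frac{g_a - g_{K+1}}{K} < \frac{g_a}{K} \ .
$$
The claim follows by induction. Group $a$ is thus covered at time $aL$,
and
$$
\alg = L \sum_{a=1}^K \frac{1}{a+1} = L\,(\ln K + O(1)) \ .
$$
An ordering that starts with $Y_1,\ldots,Y_K$ shows that
$$
\opt \leq K \sum_{a=1}^K v_a \sum_{h=1}^{a+2} \lceil h/2 \rceil
= K \sum_{a=1}^K \Big(\frac{1}{4a} + O\Big(\frac{1}{a^2}\Big)\Big)
= \frac{K}{4}\,(\ln K + O(1)) \ .
$$
As $K \to \infty$, we obtain
$\alg/\opt \geq (4-o(1))K = (4-o(1))\ln(1/\epsilon)$.
\end{proof}

\section{A Concluding Remark} \label{sec:Remarks}

{\bf Changing the slowdown.} The proof of Lemma~\ref{lemma:Overdue}
works with any slowdown of at least $1$ in place of $2\gamma$. If each
selected element is only guaranteed a $1/\alpha$ fraction of the best
score, then slowdown $2\alpha\gamma$ gives the ratio $4\alpha\gamma$ by
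the same final line. If the functions are $\{0,1\}$-valued, then only
step $c_i$ contributes to Lemma~\ref{lemma:Selected}, so that lemma
holds with $1$ in place of $\gamma$. Slowdown $2$ then recovers the
factor $4$ for min-sum set cover~\cite{BarNoyBHST98,FeigeLT04}.

\end{document}
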